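# The elementary width of an arithmetic Chevalley group is asymptotic to its dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $R$ be a Dedekind ring of arithmetic type, such as $\mathbb F_q[t]$ or $\mathbb Z$, and let $\Phi$ be an irreducible root system of rank $l\ge2$. We prove that the elementary width of the simply connected Chevalley group $G(\Phi,R)$ lies between $|\Phi|+l$ and $|\Phi|+Cl$, where $C$ is an absolute constant. For $\mathrm{SL}_n$ the width is therefore $n^2+O(n)$, where the previous upper bound was $\frac32n^2+O(n)$. We also prove that $G(\Phi,R)=U^-UU^-U$ in all sufficiently large ranks. Four factors is optimal.

## 1. Introduction

Let $G(\Phi,R)$ be the simply connected Chevalley group of a reduced irreducible root system $\Phi$ of rank $l$. Its *elementary width* $w(\Phi,R)$ is the least $L\le\infty$ such that every element is a product of at most $L$ root elements $x_\alpha(t)$. The subgroups generated by the positive and the negative root elements are $U$ and $U^-$. An *arithmetic ring* is the ring of $S$-integers of a global field, with $S$ finite and nonempty.

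### Previous results

Kunyavskiĭ, Plotkin and Vavilov [KPV1, Theorem A] proved that for $l\ge2$ the width $w(\Phi,\mathbb F_q[t])$ is bounded independently of $q$. Building on work of Trost [Tr] and others, they later proved the following.

> **[KPV2, Theorem A].** For each $\Phi$ of rank at least 2 there is a constant $L(\Phi)$ such that $w(\Phi,R)\le L(\Phi)$ for all arithmetic rings $R$.

This leaves open how large the width is. For $\mathrm{SL}_n$, Carter and Keller [CK] obtained the bound $\frac12(3n^2-n)+36$ over $\mathbb Z$, and Nica [Ni] obtained $\frac12(3n^2-n)+29$ over $\mathbb F_q[t]$. Bounds for other types are in [KPV1, KPV2], for example $w(C_2,\mathbb F_q[t])\le79$. The standard lower bound is $\dim G=|\Phi|+l$. All upper bounds known to me exceed it asymptotically by a factor of at least $3/2$.

One can also count unitriangular factors. Dennis and Vaserstein [DV, Theorem 20] showed that *six* factors suffice for $E_n(R)$ with $n$ large, assuming finite stable rank and bounded elementary generation. See [VSS, §2] for a survey; six is still the bound used in [HKSD]. For certain function rings with infinitely many units, *five* factors suffice [KPV1, Theorem C].

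### New results

Put $w_0(R)=\max\{w(A_2,R),\,w(C_2,R)\}$.

**Theorem 1.** *There is an absolute constant $C$ such that for every arithmetic ring $R$ and every $\Phi$ of rank $l\ge2$,*
$$|\Phi|+l\ \le\ w(\Phi,R)\ \le\ |\Phi|+Cl .$$
*More precisely, if $\Phi$ is classical and $R$ is any Dedekind domain that is not a field, then*
$$w(\Phi,R)\le|\Phi|+11000\,(l-2)+w_0(R).\tag{1}$$

Thus $w(\Phi,R)/\dim G\to1$ as $l\to\infty$, uniformly in $R$. In the setting of [KPV1, Theorem A] we get $w(\Phi,\mathbb F_q[t])\le|\Phi|+11000\,l$ for all classical $\Phi$ and all $q$.

**Theorem 2.** *There is an absolute constant $l_0$ such that*
$$G(\Phi,R)=U^-\,U\,U^-\,U$$
*for every arithmetic ring $R$ and every $\Phi$ of rank at least $l_0$. Three factors never suffice. For $\mathrm{SL}_n(\mathbb F_q[t])$ and $\mathrm{SL}_n(\mathbb Z)$ the factorisation holds for all $n\ge273$.*

A remark in [KPV1], in the section proving Theorem C, asserts that a factorisation of length four of any Chevalley group is equivalent to stable rank one. Since $\mathbb Z$ and $\mathbb F_q[t]$ have stable rank two, Theorem 2 shows that this fails in large rank.

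Both theorems concern large rank. The constant 11000 is not optimised, the earlier numerical bounds are better in small rank, and nothing new is claimed for exceptional types.

### Method

The usual rank reduction spends about $l$ extra operations to create each pivot. We create a whole block of pivots, of size proportional to $l$, with $O(l)$ extra operations in total. A switching network of linear size moves a nonzero minor into a fixed position. Its switches can be set independently modulo different primes.

Switching networks were used to precondition matrices over fields by Wiedemann [Wi]. Ours comes from Pippenger's superconcentrators [Pi]. Other borrowed ideas are credited where they occur.

## 2. Preliminaries

From now on $R$ is a Dedekind domain that is not a field, $K$ is its field of fractions, and a *prime* is a maximal ideal. A vector is *unimodular* if its entries generate $R$.

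### Levi subgroups

Let $\Delta\subset\Phi$ be spanned by a set of simple roots. Let $V$ and $V^-$ be generated by the root elements of $\Phi^+\setminus\Delta$ and $\Phi^-\setminus\Delta$. Put
$$Y=U^-UU^-U,\qquad Z_\Delta=V^-VV^-V .$$
We have $U=VU_\Delta$ and $U^-=V^-U^-_\Delta$, and $G(\Delta,R)$ normalises $V$ and $V^-$. Rearranging factors, as in Tavgen [Ta], gives
$$Y\subseteq Z_\Delta\,G(\Delta,R),\qquad Z_\Delta\,(U_\Delta^-U_\Delta)^j\subseteq(U^-U)^j\quad(j\ge2).\tag{2}$$

### Natural representations

Let $\Phi=X_l$ with $X\in\{A,B,C,D\}$. Entries and minors of a group element refer to its image in the natural representation. The ordered basis is $e_1,\dots,e_{l+1}$ in type $A$, and $e_1,\dots,e_l,(e_0),e_{-l},\dots,e_{-1}$ otherwise. The vector $e_i$ has weight $\varepsilon_i$, with $\varepsilon_{-i}=-\varepsilon_i$. The groups $U$ and $U^-$ act by upper and lower unitriangular matrices.

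If $i,j\ne0$ and $\varepsilon_i-\varepsilon_j$ is a root, then $x_{\varepsilon_i-\varepsilon_j}(t)$ adds $\pm t$ times coordinate $j$ to coordinate $i$. Outside type $A$, if $j\neq-i$, it also adds $\pm t$ times coordinate $-i$ to coordinate $-j$. A short root element of $B_l$ acts on $e_i,e_0,e_{-i}$, up to signs, by
$$\begin{pmatrix}1&2t&-t^2\\0&1&-t\\0&0&1\end{pmatrix}.$$
In particular:

**(Deg)** Every minor of $x_\alpha(t)$ has degree at most 2 in $t$.

Deleting the first simple root gives the subsystem $\Delta=X_{l-1}$. For this $\Delta$ we use the Chevalley–Matsumoto decomposition [Ma], [St, §1]:

**(CM)** If $g\in G(X_l,R)$ and $g_{11}=1$, then $g\in V^-\,G(X_{l-1},R)\,V$.

### Avoiding codimension two

The next lemma is a form of strong approximation for affine space minus a subset of codimension two; compare [We, Lemma 1.1] and [CX].

**Lemma 3.** *Let $f_0,f_1,\dots,f_r\in R[t_1,\dots,t_\nu]$ with $f_0\ne0$. Suppose that*

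1. *the common zero set $\mathcal Z$ of $f_1,\dots,f_r$ in $\overline K^{\,\nu}$ is empty or has codimension at least 2;*
2. *for every prime $\mathfrak p$, one of $f_1,\dots,f_r$ takes a nonzero value on $(R/\mathfrak p)^\nu$.*

*Then there is $a\in R^\nu$ such that $f_0(a)\neq0$ and $(f_1(a),\dots,f_r(a))$ is unimodular.*

*Proof.* We use induction on $\nu$, the case $\nu=0$ being clear. View $f_1,\dots,f_r$ as polynomials in $t_2,\dots,t_\nu$. By hypothesis 1, their coefficients in $R[t_1]$ have no common root in $\overline K$. So the ideal that these coefficients generate contains some nonzero $d\in R$.

Let $D\ge2$ bound the degrees of the $f_i$. Let $\mathcal S$ be the set of primes that contain $d$ or satisfy $|R/\mathfrak p|\le D$. Primes of the second kind contain $\prod_{s=2}^D(b^s-b)$, which is nonzero for a suitable $b\in R$. Hence $\mathcal S$ is finite.

For each $\mathfrak p\in\mathcal S$ choose a point as in hypothesis 2, and require $a_1\in R$ to reduce to its first coordinate. Infinitely many $a_1$ satisfy these congruences. Choose one for which $f_0(a_1,t_2,\dots,t_\nu)\ne0$ and the hyperplane $t_1=a_1$ contains no irreducible component of $\mathcal Z$.

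After substituting $t_1=a_1$, hypothesis 1 still holds, and so does hypothesis 2 for $\mathfrak p\in\mathcal S$. If $\mathfrak p\notin\mathcal S$, then $d\notin\mathfrak p$, so some $f_i(a_1,t_2,\dots,t_\nu)$ with $i\ge1$ is a nonzero polynomial modulo $\mathfrak p$. Its degree is less than $|R/\mathfrak p|$, so it takes a nonzero value. Now apply the induction hypothesis. ∎

We need the classical stability theorem (compare [St]) in the following form.

**Lemma 4.** *Let $X_l$ be $A_l$ or $C_l$ with $l\ge2$, $B_l$ with $l\ge3$, or $D_l$ with $l\ge4$. Let $\Delta=X_{l-1}$. Then $G(X_l,R)=Z_\Delta\,G(\Delta,R)$.*

*Proof.* Let $\xi$ be the first column of $g\in G(X_l,R)$. Put $j=-1$ for $C_2$ and $j=3$ otherwise. We apply Lemma 3 to the coordinates $(uv\xi)_2$ and $(uv\xi)_j$, viewed as polynomials in the root parameters of $u\in U$ and $v\in U^-$.

Over $\overline K$ the orbit of $\xi$ consists of all nonzero vectors (types $A,C$) or all nonzero singular vectors (types $B,D$). Coordinates $2$ and $j$ vanish together in codimension 2 in this orbit. The orbit map has equidimensional fibres and $U\times U^-\to G$ is an open immersion. So hypothesis 1 holds.

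Over a residue field, $\xi_i\neq0$ for some $i\ne0$. If $\xi_2\ne0$, there is nothing to do. Otherwise, if $\varepsilon_2-\varepsilon_i$ is a root, one root element makes coordinate 2 nonzero. The remaining case is $i=-2$ in an orthogonal type. There we first make coordinate $-1$ nonzero with some $x_{\varepsilon_2-\varepsilon_1}(t)\in U^-$, and then coordinate 2 with some $x_{\varepsilon_2+\varepsilon_1}(t')\in U$. So hypothesis 2 holds.

Thus $(uv\xi)_2$ and $(uv\xi)_j$ generate $R$ for some $u,v$. Multiplying $u$ on the left by root elements for $\varepsilon_1-\varepsilon_2$ and $\varepsilon_1-\varepsilon_j$, we arrange that $(uvg)_{11}=1$. By (CM) and (2), $g\in Y\,G(\Delta,R)\subseteq Z_\Delta G(\Delta,R)$. ∎

## 3. Proof of Theorem 1

### A switching network

A *$k$-superconcentrator* is an acyclic directed graph with disjoint sets of $k$ inputs and $k$ outputs, in which any $r$ inputs can be joined to any $r$ outputs, in some order, by $r$ vertex-disjoint directed paths. Pippenger [Pi] proved that for every $k$ there is one with at most $40k$ edges.

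Discard the vertices that lie on no path from an input to an output. Every remaining vertex other than an input is the head of an edge, so there are at most $41k$ vertices.

**Lemma 5.** *Let $n\ge41k$, and let $I$ be a $k$-subset of $\{1,\dots,n\}$. There is a sequence of at most $80n$ transpositions such that every $k$-subset $J$ of $\{1,\dots,n\}$ is carried onto $I$ by applying some subsequence in order.*

*Proof.* Cover the complement of $I$ by at most $n/k$ sets $S$ of size $k$, each disjoint from $I$. For each $S$, label the vertices of the superconcentrator by distinct elements of $\{1,\dots,n\}$, with inputs $S$ and outputs $I$. Each edge defines the transposition of its endpoints. List the edges in a topological order of their tails, and then again in reverse order. Concatenating these lists over all $S$ gives at most $80n$ transpositions.

If a directed path has edges $\tau_1,\dots,\tau_s$, then $\tau_1,\dots,\tau_{s-1},\tau_s,\tau_{s-1},\dots,\tau_1$ is a subsequence of the list for $S$. Its product exchanges the two ends of the path and fixes everything else. Transpositions on disjoint paths commute. So the list for $S$ can exchange any subset of $S$ with any subset of $I$ of the same size, fixing all other points.

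Since $|J\cap S|\le|J\setminus I|=|I\setminus J|$, we can exchange $J\cap S$ with a subset of $I\setminus J$. Doing this for each $S$ in turn, with the current set $J$, carries $J$ onto $I$. ∎

### Block reduction

**Proposition 6.** *Let $l\ge1804$, $k=\lfloor l/41\rfloor$ and $m=k-2$. Then*
$$w(X_l,R)-|X_l|\ \le\ w(X_{l-m},R)-|X_{l-m}|+247\,l .$$

*Proof.* Put $n=l+1$ in type $A$ and $n=l$ otherwise. Let $I=\{m+1,\dots,m+k\}\subset\{1,\dots,n\}$. We move a given $g\in G(X_l,R)$ into $G(X_{l-m},R)$ by multiplying by root elements on both sides, and we count them.

**Step 1: one word that works over every field.** Call a set of indices *extremal* if it is the image of $\{1,\dots,k\}$ under the Weyl group. There is a sequence of at most $82l$ reflections such that every extremal set is carried onto $I$ by a subsequence. To build it, first make all indices positive:

- In types $B$ and $C$, use the reflections in $\varepsilon_1,\dots,\varepsilon_l$.
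- In type $D$, use the pairs of reflections in $\varepsilon_i-\varepsilon_{i+1}$ and $\varepsilon_i+\varepsilon_{i+1}$. These give all even sign changes, which suffice because $k<l$.

Then use Lemma 5, whose transpositions are reflections in roots $\varepsilon_i-\varepsilon_j$.

Replace each reflection $s_\beta$ of the sequence by $x_\beta(t')x_{-\beta}(t'')x_\beta(t''')$, with three new variables. Multiply these factors from right to left. The result is a word $W(t)$ in at most $246l$ root elements, each with its own variable. A triple specialises to $1$ at $(0,0,0)$ and to a monomial representative of $s_\beta$ at $(1,-1,1)$.

Let $M(t)$ be the $k\times k$ submatrix of $W(t)g$ in rows $I$ and columns $1,\dots,k$. We claim that *$\det M(t)$ takes a nonzero value over $F$, where $F$ is $K$ or any residue field.*

Over $F$, the Bruhat decomposition gives $g=v\dot\sigma b$, with $v\in U^-$, $\sigma$ in the Weyl group and $b$ upper triangular. Since $v$ is unitriangular, the minor of $g$ in rows $J=\sigma\{1,\dots,k\}$ and columns $1,\dots,k$ is nonzero. Specialise $W(t)$ to a monomial element carrying $J$ onto $I$. This proves the claim.

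**Step 2: corank at most two at all primes.** By (Deg) and the Cauchy–Binet formula, the nonzero polynomial $\det M(t)$ has degree at most 2 in each variable.

Suppose an irreducible polynomial $\pi$ over $\overline K$ divides all minors of $M(t)$ of size $k-2$. Then $M(t)$ has corank at least 3 modulo $\pi$. Smith normal form over the discrete valuation ring $\overline K[t]_{(\pi)}$ gives $\pi^3\mid\det M(t)$, contradicting the degree bound.

So the minors of size $k-2$ satisfy hypothesis 1 of Lemma 3. They satisfy hypothesis 2 by Step 1. Taking $f_0=\det M$, we obtain a tuple $a$ over $R$ such that $\det M(a)\ne0$ and $M(a)$ has corank at most 2 modulo every prime. Replace $g$ by $W(a)g$. This costs at most $246l$ root elements.

**Step 3: removing the corank.** Let $N$ be a $k\times r$ matrix of rank $r$ over $K$ whose kernel modulo every prime has dimension at most $c$, where $c\ge1$. Add $b_i$ times the last column to column $i$, for each $i<r$, and discard the last column. The new matrix has rank $r-1$ over $K$. Modulo $\mathfrak p$, its kernel is identified with the intersection of the old kernel and the hyperplane
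$$z_r=\sum_{i<r}b_iz_i .$$

The old kernel is nonzero at only finitely many primes. At each of them, choose the residues of the $b_i$ so that this hyperplane misses a given nonzero kernel vector. By the Chinese remainder theorem, we can thus lower the bound $c$ to $c-1$.

Apply this twice, starting with $N=M(a)$. The column operations are right multiplications of $g$ by root elements, and there are $(k-1)+(k-2)=2m+1$ of them. Now the submatrix $N$ of $g$ in rows $I$ and columns $1,\dots,m$ has rank $m$ modulo every prime. Hence it has a left inverse $N'$ over $R$.

**Step 4: creating an identity block.** Let $A$ be the leading $m\times m$ block of $g$. Add the rows indexed by $I$ to the first $m$ rows, with coefficient matrix $(1_m-A)N'$. This costs $mk=m^2+2m$ root elements and makes the leading block equal to $1_m$.

**Step 5: elimination.** By (CM), $g=vg'u$ with $v\in V^-$, $g'\in G(X_{l-1},R)$ and $u\in V$. Here $v$ and $u$ together use one root element for each root of $X_l\setminus X_{l-1}$.

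The element $v$ has the same first column as $g$, and $u$ has the same first row. For $2\le j\le m$, the root $\varepsilon_1-\varepsilon_j$ is not a sum of two or more roots of $V$. So its parameter in $u$ is $\pm g_{1j}=0$. Likewise the parameter of $\varepsilon_j-\varepsilon_1$ in $v$ is zero. Thus $2(m-1)$ of the root elements are trivial.

The leading $m\times m$ blocks of $v$ and $u$ are $1_m$, so the same holds for $g'$. We can therefore repeat the argument with $g'$, $X_{l-1}$ and $m-1$. After $m$ rounds we reach $G(X_{l-m},R)$, having used at most
$$|X_l|-|X_{l-m}|-m(m-1)$$
root elements.

The total for Steps 2–5 is at most $|X_l|-|X_{l-m}|+246l+5m+1$, and $5m+1\le l$. ∎

*Proof of Theorem 1.* Put $e(X_l)=w(X_l,R)-|X_l|$. If $l\ge1804$, then $m\ge l/41-3\ge l/44$, and Proposition 6 gives
$$e(X_l)\le e(X_{l-m})+11000\,m .$$

If $l<1804$, we use Lemma 4. The group $V$ there involves $s<2l$ roots, and $|X_l|-|X_{l-1}|=2s$. An element of $Z_\Delta$ costs at most $4s$ root elements. Hence
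$$e(X_l)\le e(X_{l-1})+4l\le e(X_{l-1})+11000 .$$
Since $B_2=C_2$ and $D_3=A_3$, these reductions end at $A_2$ or $C_2$. This proves (1).

For arithmetic rings, [KPV2, Theorem A] bounds $w_0(R)$ and the widths of the five exceptional types by an absolute constant. This gives the upper bound $|\Phi|+Cl$.

For the lower bound, $G(\Phi,R)$ is Zariski dense in $G$ over $\overline K$, because $R$ is infinite and the root subgroups generate $G$. Products of $L$ root elements lie in finitely many images of affine $L$-space. Hence $w(\Phi,R)\ge\dim G=|\Phi|+l$. ∎

## 4. Proof of Theorem 2

Assume $w_0(R)<\infty$. We show that $G(X_l,R)=Y$ for all $l$ above a threshold that depends only on $w_0(R)$.

### 4.1. Type A

We first show that a matrix with a large identity block lies in $Y$. We then show how to manufacture such a block. The first part uses the idea of [DV] of spreading a long word over diagonal blocks.

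**Lemma 7.** *If $w(A_2,R)<2^{s+2}$, where $s\ge0$, and $r=3\cdot2^s-3$, then $\operatorname{diag}(1_r,h)\in Y$ for all $h\in\mathrm{SL}_3(R)$.*

*Proof.* For $b\in\mathrm{SL}_n(R)$ we have the Whitehead identity
$$\begin{pmatrix}b&0\\0&b^{-1}\end{pmatrix}=\begin{pmatrix}1&0\\-b^{-1}&1\end{pmatrix}\begin{pmatrix}1&b-1\\0&1\end{pmatrix}\begin{pmatrix}1&0\\1&1\end{pmatrix}\begin{pmatrix}1&b^{-1}-1\\0&1\end{pmatrix}.$$
So this matrix lies in $Z_\Delta$ for $\Delta=A_{n-1}\times A_{n-1}$.

Suppose $h=h_1h_2\in\mathrm{SL}_n(R)$ with $h_1,h_2\in(U^-U)^j$ and $j\ge2$. By (2),
$$\operatorname{diag}(1_n,h)=\operatorname{diag}(h_1^{-1},h_1)\operatorname{diag}(h_1,h_2)\in(U^-U)^j .$$
Thus doubling the size halves the exponent. By hypothesis $\mathrm{SL}_3(R)=(U^-U)^{2^{s+1}}$, and $s$ doublings finish the proof. ∎

**Lemma 8.** *Let $a\in R^d$ be unimodular, let $b\in R$, and let $J\subseteq\{1,\dots,d\}$ with $|J|\ge3$. Suppose that $c$ and the $\xi_j$, $j\in J$, generate $R$. Then there is $x\in R^d$ such that $a\cdot x=b$ and $(\xi_j+cx_j)_{j\in J}$ is unimodular.*

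*Proof.* Choose $y$ with $a\cdot y=1$, and put $x=t+(b-a\cdot t)y$ for $t\in R^d$. Over $\overline K$ or a residue field, the affine map $t\mapsto(x_j)_{j\in J}$ has rank at least $|J|-1\ge2$. If $c\ne0$ in that field, the common zeros of the $\xi_j+cx_j$ form an empty set or an affine subspace of codimension at least 2. If $c=0$, there are none. Apply Lemma 3. ∎

For $h\in\mathrm{SL}_n(R)$ and $h'\in\mathrm{SL}_{n-1}(R)$, write $h\to h'$ if
$$h\in Z_\Delta\operatorname{diag}(h',1),$$
where $\Delta$ is obtained by deleting the *last* simple root. Call this a *step*. Steps have three properties.

- **(S1)** If $h\to h'$ and $\operatorname{diag}(1_r,h')\in Y$, then $\operatorname{diag}(1_r,h)\in Y$. This follows from (2).
- **(S2)** If $n\ge3$, every $h$ admits a step. This is Lemma 4 with the Dynkin diagram reversed.
- **(S3)** If $h\to h'$, then $h^T\to h'^T$. Indeed, $Z_\Delta$ is invariant under transposition and under conjugation by $G(\Delta,R)$.

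**Lemma 9.** *If $n\ge9$, then every $h\in\mathrm{SL}_n(R)$ can be taken by five steps to a matrix whose $(1,1)$ entry is $1$.*

*Proof.* We first describe some steps for a matrix $h$ of any size $n\ge5$. Let $\xi$ be the first column of $h$, and let $\eta$ be the last row of $h^{-1}$. For a row $z$ and a column $x$ of length $n-1$, put
$$\tilde h=\begin{pmatrix}1&x\\0&1\end{pmatrix}\begin{pmatrix}1&0\\z&1\end{pmatrix}h,\qquad c=\xi_n+\sum_{i<n}z_i\xi_i,\qquad\eta'_i=\eta_i-\eta_nz_i .$$
Let $h'$ be the leading block of $\tilde h$ of size $n-1$. Then
$$h'_{i1}=\xi_i+cx_i,\qquad\det h'=(\tilde h^{-1})_{nn}=\eta_n-\sum_{i<n}\eta'_ix_i .$$
Block elimination shows that $h\to h'$ whenever
$$\sum_{i<n}\eta_i'x_i=\eta_n-1.\tag{3}$$

Let $J=\{2,3,4\}$, and let $P$ be either $P_1=\{1,\dots,n-1\}$ or $P_2=\{2,\dots,n-1\}$. Subscripts $J$ and $P$ denote subvectors. Call $P$ *admissible* if $(\eta_P,\eta_n)$ is unimodular. The set $P_1$ is always admissible.

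The set $P_2$ is admissible if $(h_{12},h_{13},h_{14})$ is unimodular. Otherwise, modulo some prime, $\eta$ would be a nonzero multiple of $(1,0,\dots,0)$. Then $\eta h=(0,\dots,0,1)$ would force these three entries to vanish modulo that prime. Note also that a step with $x$ supported on $P_2$ leaves these entries unchanged.

*Claim (a). If $P$ is admissible, there is a step with $x$ supported on $P$ such that $(h'_{21},h'_{31},h'_{41})$ is nonzero. If $\xi_J\ne0$, this vector can be made unimodular.*

Regard $c$ and the $\eta'_i$ as polynomials in $z$. Over $\overline K$ and over each residue field, the set $\{\eta'_P=0\}$ is empty or an affine subspace of codimension $|P|\ge3$. The set $\{c\ne0\}$ contains an affine hyperplane, since $\xi$ is unimodular. So over each of these fields some $z$ has both $\eta'_P\ne0$ and $c\neq0$.

If $\xi_J=0$, use Lemma 3 to make $\eta'_P$ unimodular and $c\ne0$. By Lemma 8, equation (3) has a solution supported on $P$ with $x_J$ unimodular. Then $\xi_J+cx_J\ne0$.

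If $\xi_J\ne0$, apply Lemma 3 to the polynomials $\eta'_ic$ and $\eta'_i\xi_j$, for $i\in P$ and $j\in J$. Their common zero set over $\overline K$ is $\{\eta'_P=0\}$. We obtain $z$ such that both $\eta'_P$ and $(c,\xi_J)$ are unimodular. Lemma 8 now gives a solution of (3) supported on $P$ with $\xi_J+cx_J$ unimodular. This proves (a).

*Claim (b). If $(h_{12},h_{13},h_{14})$ and $(h_{21},h_{31},h_{41})$ are unimodular, there is a step with $h'_{11}=1$.*

Here $(\xi_i)_{i<n}$ is unimodular and $P_2$ is admissible. Lemma 8 gives $z$ with $c=1$ and $\eta'_{P_2}$ unimodular. Put $x_1=1-\xi_1$, and solve (3) for the other $x_i$. This proves (b).

Now let $n\ge9$. Apply (a) twice to $h^T$, with $P=P_1$. By (S3), this gives two steps from $h$ after which $(h_{12},h_{13},h_{14})$ is unimodular. Apply (a) twice more, with $P=P_2$, to make $(h_{21},h_{31},h_{41})$ unimodular as well. The size is now $n-4\ge5$, and (b) supplies the fifth step. ∎

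**Proposition 10.** *If $w(A_2,R)<2^{s+2}$, where $s\ge0$, then $\mathrm{SL}_n(R)=Y$ for all $n\ge18\cdot2^s-15$.*

*Proof.* Let $\mathcal P(r,n)$ be the statement that $\operatorname{diag}(1_r,h)\in Y$ for all $h\in\mathrm{SL}_n(R)$.

If $h_{11}=1$, then $\operatorname{diag}(1_r,h)\in U^-\operatorname{diag}(1_{r+1},h'')\,U$ for some $h''$ of determinant 1. Also $U^-YU=Y$. So Lemma 9 and (S1) give
$$\mathcal P(r+1,n-6)\Longrightarrow\mathcal P(r,n)\qquad(n\ge9).$$
Lemma 7 gives $\mathcal P(r,3)$ for $r=3\cdot2^s-3$. Hence $\mathcal P(0,6r+3)$ holds, and $6r+3=18\cdot2^s-15$. Larger $n$ follow from (S1) and (S2). ∎

### 4.2. The other classical types

Let $\Delta=A_{l-1}\subset X_l$ be obtained by deleting the last simple root. Take $l$ large enough that Proposition 10 applies to $G(\Delta,R)=\mathrm{SL}_l(R)$. By (2), it suffices to prove
$$G(X_l,R)=Z_\Delta\,G(\Delta,R).\tag{4}$$

**Types B and D.** Apply Lemma 4 repeatedly, down to $B_2=C_2$ or $D_3=A_3$. Apply it once more, to this $C_2$ or $A_3$, so as to delete the last simple root of $X_l$. The remaining subsystem $\Delta'$ lies in $\Delta$. Using (2) at each stage gives $G(X_l,R)=Y\,G(\Delta',R)$. The first inclusion in (2) then gives (4).

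**Type C.** The argument is in the spirit of Sharpe's stable normal form [Sh]. Write elements of $\mathrm{Sp}_{2l}(R)$ in blocks as $g=\left(\begin{smallmatrix}a&*\\c&*\end{smallmatrix}\right)$, using the order $e_1,\dots,e_l,e_{-1},\dots,e_{-l}$. Then $c^Ta$ is symmetric.

Left multiplication by $V$ replaces $a$ by $a+xc$, and left multiplication by $V^-$ replaces $c$ by $c+za$, where $x$ and $z$ are arbitrary symmetric matrices. The group $G(\Delta,R)$ consists of the matrices $\operatorname{diag}(b,b^{-T})$ with $b\in\mathrm{SL}_l(R)$.

If $\det a=1$, then $g\in V^-G(\Delta,R)V$. So (4) follows if we can reach $\det a=1$ in two stages: first by left multiplications by $V^-$ and two-sided multiplications by $G(\Delta,R)$, and then by left multiplications by $V$.

*First stage.* We arrange that $c=\operatorname{diag}(1_{l-2},c_0)$. Suppose inductively that
$$c=\begin{pmatrix}1_j&0\\0&c_0\end{pmatrix},\qquad a=\begin{pmatrix}a_{11}&a_{12}\\a_{21}&a_0\end{pmatrix}.$$
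The symmetry of $c^Ta$ shows that $a_{11}$ is symmetric and $a_{12}=a_{21}^Tc_0$. Let $\alpha$ and $\gamma$ be the first columns of $a_0$ and $c_0$. Column $j+1$ of $g$ is unimodular, so $(\alpha,\gamma)$ is unimodular.

Suppose $j<l-2$. Over any field in which $\alpha\ne0$, the map $z_0\mapsto z_0\alpha$ from symmetric matrices to columns is surjective. Over any field in which $\alpha=0$, we have $\gamma\ne0$. So Lemma 3 gives a symmetric $z_0$ with $\gamma+z_0\alpha$ unimodular. Taking $z=\operatorname{diag}(0,z_0)$ replaces $c$ by
$$\begin{pmatrix}1_j&0\\z_0a_{21}&c_0+z_0a_0\end{pmatrix}.$$
Over a Dedekind domain, a unimodular column of length at least 2 is the first column of a matrix of determinant 1. Hence two-sided multiplication by $\mathrm{SL}_l(R)$ brings $c$ to the form $\operatorname{diag}(1_{j+1},c_0')$. This completes the induction.

*Second stage.* Now $j=l-2$. The symmetric matrix
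$$x=-\begin{pmatrix}a_{11}&a_{21}^T\\a_{21}&0\end{pmatrix}$$
replaces $a$ by $\operatorname{diag}(0_j,a_0)$. The first $j$ columns of $g$ are then $e_{-1},\dots,e_{-j}$. Hence the submatrix of $g$ on the indices $\pm(l-1),\pm l$ lies in $\mathrm{Sp}_4(R)$, and its left blocks are $a_0$ and $c_0$.

For any $j\ge0$, call $A=\left(\begin{smallmatrix}a_0&*\\c_0&*\end{smallmatrix}\right)\in\mathrm{Sp}_4(R)$ *$j$-good* if some symmetric matrix $x=\left(\begin{smallmatrix}p&y^T\\y&t\end{smallmatrix}\right)$ of size $j+2$ satisfies
$$\det\bigl(\operatorname{diag}(0_j,a_0)+x\operatorname{diag}(1_j,c_0)\bigr)=\det\begin{pmatrix}p&y^Tc_0\\y&a_0+tc_0\end{pmatrix}=1.\tag{5}$$
It remains to show that every $A$ is $(l-2)$-good when $l$ is large.

The identity is $0$-good. A $j$-good matrix is $(j+1)$-good: replace $x$ by $\operatorname{diag}(1,x)$.

Left multiplication by the subgroup $V$ of $\mathrm{Sp}_4(R)$ preserves $j$-goodness, since we can adjust $t$. So does left multiplication by $\operatorname{diag}(b,b^{-T})$ with $b\in\mathrm{SL}_2(R)$: replace $x$ by $\tilde bx\tilde b^T$, where $\tilde b=\operatorname{diag}(1_j,b)$.

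Let $\omega=\left(\begin{smallmatrix}0&-1_2\\1_2&0\end{smallmatrix}\right)$. If $A$ is $j$-good, then $\omega A$ is $(j+2)$-good. Indeed, the left blocks of $\omega A$ are $-c_0$ and $a_0$, and the symmetric matrix
$$\begin{pmatrix}p&y^T&0\\y&t&1_2\\0&1_2&0\end{pmatrix}\qquad\text{leads to}\qquad\det\begin{pmatrix}p&y^T&0\\y&t&a_0\\0&1_2&-c_0\end{pmatrix}.$$
Add the second block column times $c_0$ to the third, and then exchange these two block columns. They have width 2, so the sign does not change. The determinant is therefore the one in (5).

In $\mathrm{Sp}_4(R)$ we have $V^-=\omega V\omega^{-1}$ and $\omega^{-1}=\omega\operatorname{diag}(-1_2,-1_2)$. So left multiplication by any root element takes a $j$-good matrix to a $(j+4)$-good one. Every element of $\mathrm{Sp}_4(R)$ is therefore $4w(C_2,R)$-good. This proves (4) for $l\ge4w(C_2,R)+2$.

### 4.3. Conclusion

For arithmetic rings, $w_0(R)$ is bounded by an absolute constant [KPV2, Theorem A]. So the thresholds above give an absolute $l_0$. We take $l_0>8$, which leaves only classical types.

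We have $w(A_2,\mathbb Z)\le48$ by [CK] and $w(A_2,\mathbb F_q[t])\le41$ by [Ni]. For these rings Proposition 10 applies with $s=4$ and gives $n\ge273$.

Finally, three factors do not suffice, by a standard argument (see [VSS]). Choose a prime with $|R/\mathfrak p|>2$. The group $G(\Phi,R/\mathfrak p)$ is generated by root elements, so it is a quotient of $G(\Phi,R)$. It contains a torus element $\tau\ne1$. If $\tau=vuv'$ with $v,v'\in U^-$ and $u\in U$, then $u$ lies in the negative Borel subgroup. So $u=1$ and $\tau\in U^-$, a contradiction. The order $UU^-U$ is excluded in the same way. ∎
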